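\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\jz}{\langle\zeta\rangle}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Calder\'on problem for systems via a single Carleman estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ceki\'c proved that on a compact subdomain of $(\R^2\times M_0,c(e\oplus g_0))$, with $(M_0,g_0)$ arbitrary, the Dirichlet-to-Neumann map determines a connection and a matrix potential of any rank up to gauge. We give a short, self-contained proof. From one Carleman estimate with linear weights and a telescoping sum we build an operator that intertwines the two Laplacians and commutes with a Euclidean coordinate. An ordinary differential equation then identifies this operator as the gauge. The proof needs no complex geometric optics, Gaussian beams, $\overline\partial$-equations or boundary determination, and it recovers the connection and the potential together.
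\end{abstract}

\maketitle

\section{Introduction}

The Calder\'on problem asks whether the Cauchy data of solutions determine the coefficients of an elliptic equation. Since the work of Sylvester--Uhlmann \cite{SU87}, the usual approach has been to insert \emph{complex geometric optics (CGO)} solutions into an integral identity. For systems with first order terms the amplitudes of these solutions obey matrix $\overline\partial$-equations, and a non-linear tomography problem remains to be solved. Eskin \cite{Esk01} solved it in Euclidean space, and Ceki\'c \cite{Cek23} on manifolds with two Euclidean directions. The purpose of this paper is to prove Ceki\'c's theorem by a shorter route, which constructs no special solutions.

\subsection{Calder\'on problem for systems}
Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $n$, with boundary and outer unit normal $\nu$. A \emph{connection} on $M\times\C^r$ is given by a smooth $r\times r$ matrix $A$ of complex $1$-forms, and it is \emph{unitary} if $A$ is skew-Hermitian. Put $d_A=d+A$. For $Q\in C^\infty(M,\C^{r\times r})$ define
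\begin{equation}\label{eq:L}
\Lie_{A,Q}:=d_{-A^*}^*d_A+Q=-|g|^{-\frac12}(\partial_a+A_a)\,|g|^{\frac12}g^{ab}(\partial_b+A_b)+Q.
\end{equation}
When $0$ is not a Dirichlet eigenvalue, the \emph{Dirichlet-to-Neumann map} $\Lambda_{A,Q}$ sends $u|_{\partial M}$ to $d_Au(\nu)|_{\partial M}$ for each smooth solution of $\Lie_{A,Q}u=0$. We write $e$ for the Euclidean metric on $\R^2$.

\begin{theorem}[{\cite[Theorem 1.1]{Cek23}}]\label{thm:main}
Suppose $(M,g)$ is isometrically embedded, with codimension zero, in the interior of $(\R^2\times M_0,c(e\oplus g_0))$. Here $(M_0,g_0)$ is any smooth compact Riemannian manifold with boundary, and $c>0$ is smooth. Let $r\geq1$, and let $(A_1,Q_1)$ and $(A_2,Q_2)$ be smooth connections and potentials on $M\times\C^r$ with $\Lambda_{A_1,Q_1}=\Lambda_{A_2,Q_2}$. Then some $G\in C^\infty(M,\mathrm{GL}_r(\C))$ satisfies
\[
G|_{\partial M}=\id,\qquad G^{-1}dG+G^{-1}A_1G=A_2,\qquad G^{-1}Q_1G=Q_2.
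\]
If $A_1$ and $A_2$ are unitary, then $G$ is $\mathrm U(r)$-valued.
\end{theorem}

\subsection{Previous work}
The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{Cek23}. It uses boundary determination, the Gaussian beams of \cite{Cek17}, and invertible solutions of $\overline\partial$-equations with parameters \cite{NU02}, to obtain a complex transport equation on a bundle of $2$-frames. That equation is solved by a Liouville argument modelled on \cite{Esk01}. Further arguments deal with trapped geodesics, with the potential, and with inner boundary components. None of these steps is needed here. What we keep from \cite{Esk01,Cek23} is the idea of rotating the direction of the Carleman weight.

Closest in method are the recent solution of the smooth anisotropic Calder\'on problem by OpenAI \cite{OAI26a}, its extension to unitary connections of rank two \cite{OAI26b}, and the simplification by C\^arstea--Feizmohammadi--Krupchyk--Uhlmann \cite{CFKU26}, which treats complex connections and potentials of rank one. These papers allow general unknown metrics and local data, but their statements do not cover arbitrary rank. The idea of transferring solutions from one equation to the other through a \emph{mixed Green kernel} is theirs. So is the use of an intertwining identity for the errors near the diagonal, see \cite[\S1.4]{CFKU26}. They obtain the kernel by continuation across hypersurfaces in a product manifold, and control it by delicate estimates at shrinking scales. Our contribution is to observe that on $\R^2\times M_0$ such a kernel is the sum of an explicit series, and that summing the series already gives a sufficient bound at the diagonal.

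The Carleman estimate combines the convexified weights of \cite{KSjU07,DKSU09} with an expansion in transversal eigenfunctions, as in \cite{KSaU11}. Taking differences of Green operators at nearby frequencies is a discrete relative of the $\overline\partial$-method, see \cite{Nac96}. That method has lately been used to show that linear phases suffice in the planar and local problems \cite{Fei26,FK26}. As in \cite{KU14}, we let the coefficients jump at $\partial M$ instead of determining their jets.

\subsection{Proof ideas}
Write $L_j=\Lie_{A_j,Q_j}$, and let $y=(y_1,y_2)$ be the variable in $\R^2$. The hypothesis lets us change each solution $u$ of $L_2u=0$ inside $M$ so that it becomes a solution $u+Ru$ of the first equation. The Carleman estimate shows that $R$ respects the weight $e^{\zeta\cdot y}$ for every $\zeta\in\R^2$. By duality it also gives right inverses $E_\zeta$ of $L_2$ that respect these weights.

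The range of $E_\zeta-E_{\zeta'}$ consists of solutions, so we may apply $R$ to it. For $|\zeta-\zeta'|\leq1$ the resulting kernel, as a function of $(y,z)\in\R^2\times\R^2$, is
\[
O\big((1+|\zeta|)^{-1/2}e^{\zeta\cdot(y-z)}\big).
\]
Summing along the ray in the direction $z-y$ gives a kernel $K(y,z)=O(|y-z|^{-1/2})$. From $K$ we form operators $W$ and $\widetilde W$ with $L_1W=\widetilde WL_2$. The singularity of $K$ is square integrable, and this forces both operators to commute with $y_1$. Two commutators with $y_1$ then show that $W=\widetilde W$ and that $W$ respects parallel transport along the $y_1$-lines. Hence $W$ is multiplication by a matrix function, which is the gauge.

\subsection{Further remarks}
We use only the inclusion (H) of Cauchy data stated in \S\ref{ssec:reductions}, so the assumption on Dirichlet eigenvalues can be dropped. The proof also applies when $M_0$ is a point. It then gives uniqueness on smooth planar domains with smooth coefficients, for which see \cite{Buk08,AGTU13}. Both Euclidean directions are needed, in Lemma \ref{lem:fibre} and in Proposition \ref{prop:kernel}. We make no claim about $\R\times M_0$.

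\subsection{Organisation of the paper}
Section \ref{sec:prelim} contains the reductions and the Carleman estimate. Section \ref{sec:kernel} constructs $K$, $W$ and $\widetilde W$, and Section \ref{sec:uniqueness} identifies the gauge. The references serve only to give credit: we assume nothing beyond textbook functional analysis, Sobolev spaces, and elliptic theory away from boundaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Reductions}\label{ssec:reductions}
Equality of the Dirichlet-to-Neumann maps implies the following.
\begin{itemize}
\item[(H)] For each $u\in C^\infty(M,\C^r)$ with $L_2u=0$ there is $\tilde u\in C^\infty(M,\C^r)$ with $L_1\tilde u=0$, such that $\tilde u=u$ and $d_{A_1}\tilde u(\nu)=d_{A_2}u(\nu)$ on $\partial M$.
\end{itemize}
From (H) we shall produce $G\in C^\infty(M,\C^{r\times r})$ with
\begin{equation}\label{eq:goal}
G|_{\partial M}=\id,\qquad dG+A_1G=GA_2,\qquad Q_1G=GQ_2.
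\end{equation}
This is enough. Along any path starting on $\partial M$, the first two relations give $G=P_1P_2^{-1}$, where $P_j$ is parallel transport for $A_j$. So $G$ is invertible, and it is unitary if the connections are.

We may assume that $c=1$. Indeed, let $g'=e\oplus g_0$ and $\sigma=c^{(n-2)/4}$. Displaying the metric as a superscript, \eqref{eq:L} gives
\[
c\sigma\,\Lie^{g}_{A,Q}\,\sigma^{-1}=\Lie^{g'}_{A,\;cQ+\sigma^{-1}\Delta_{g'}\sigma}.
\]
Multiplying both $u$ and $\tilde u$ by $\sigma$ preserves (H), and the scalar change of the potentials does not affect \eqref{eq:goal}.

We may also assume that
\begin{equation}\label{eq:normal}
A_1(\nu)=A_2(\nu)\quad\text{on }\partial M.
\end{equation}
To arrange this, take $F=e^\Psi$, where $\Psi$ is a smooth matrix function with $\Psi=0$ and $\partial_\nu\Psi=(A_2-A_1)(\nu)$ on $\partial M$. Replace $(A_1,Q_1)$ by $(F^{-1}dF+F^{-1}A_1F,\,F^{-1}Q_1F)$. This turns $L_1$ into $F^{-1}L_1F$ and preserves (H). If $G$ solves \eqref{eq:goal} for the new pair, then $FG$ solves it for the old one.

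\subsection{Extensions}\label{ssec:extensions}
Extend $g_0$ to a closed manifold $N\supset M_0$, for instance the double. Let $B\subset\R^2$ be an open disc of radius $\rho$ about the origin, so large that
\[
M\subset\Omega:=B\times N.
\]
Points are written $(y,x)$, and $\Delta$ is the Laplacian of the product metric. Extend $A_2$ and $Q_2$ smoothly to $\R^2\times N$, and put $(A_1,Q_1)=(A_2,Q_2)$ outside $M$. Then
\[
L_j=-\Delta-2g^{ab}A_{j,a}\partial_b+\big(d^*A_j-g^{ab}A_{j,a}A_{j,b}+Q_j\big).
\]
The form $A_1$ may jump across $\partial M$, but by \eqref{eq:normal} the distribution $d^*A_1$ is a bounded function. Thus each $L_j$, and each formal adjoint $L_j^*$, equals $-\Delta$ plus a first order operator with bounded coefficients on $\Omega$. The coefficients of $L_2$ are smooth, and $L_1=L_2$ outside $M$. For $u\in L^2(\Omega)$ we define the distribution $L_ju$ by $\langle L_ju,h\rangle=\langle u,L_j^*h\rangle$. For a smooth real function $\beta$ we have
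\begin{equation}\label{eq:comm}
[L_j,\beta]u=-2\,d_{A_j}u(\nabla\beta)-(\Delta\beta)u.
\end{equation}
This is clear for smooth $u$, and it extends to $u\in L^2(\Omega)$ by continuity.

Function spaces consist of $\C^r$-valued functions. We view a function on $\Omega$ as a function of $y\in B$ with values in $\Hs:=L^2(N,\C^r)$. By the Sobolev embedding $H^2(B;\Hs)\subset C^{1/2}(\overline B;\Hs)$, the evaluation $v\mapsto v(y)$ is a bounded map $H^2(\Omega)\to\Hs$, norm continuous in $y\in\overline B$. For $\zeta\in\R^2$ put
\[
\|u\|_\zeta:=\|e^{\zeta\cdot y}u\|_{L^2(\Omega)},\qquad \jz:=1+|\zeta|.
\]
Constants $C$ never depend on $\zeta$ or on points of $B$. Since $B$ is bounded,
\begin{equation}\label{eq:compare}
e^{\zeta'\cdot y}\leq e^{\rho|\zeta-\zeta'|}\,e^{\zeta\cdot y},\qquad y\in \overline B.
\end{equation}

\subsection{The Carleman estimate}

\begin{lemma}\label{lem:carleman}
Let $L=-\Delta+V$, where $|Vv|\leq C_0(|v|+|dv|)$ pointwise. Then for all $v\in H^2_0(\Omega)$, $\zeta\in\R^2$ and $y\in B$,
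\begin{equation}\label{eq:carleman}
e^{\zeta\cdot y}\,|v(y)|_{\Hs}\leq C\jz^{-3/4}\|Lv\|_\zeta.
\end{equation}
Moreover, $\|v\|_{H^2}\leq C\|Lv\|_{L^2}$.
\end{lemma}

\begin{proof}
By density, \eqref{eq:compare} and a rotation, we may take $v\in C_c^\infty(\Omega)$ and $\zeta=(\tau,0)$ with $\tau$ large. Unlabelled norms are those of $L^2(\Omega)$.
\medskip

\emph{Step 1: the $L^2$ estimate.} Let $\kappa=1+36C_0^2$ and $\varphi=\tau y_1+\frac\kappa2y_1^2$. For large $\tau$ we have $\varphi'\geq\tau/2\geq\kappa$ on $\Omega$. Write $w=e^\varphi v$ and $e^\varphi\Delta e^{-\varphi}=S+T$, where
\[
S=\Delta+\varphi'^2\ \text{ is symmetric},\qquad T=-2\varphi'\partial_{y_1}-\kappa\ \text{ is skew-symmetric}.
\]
Since $[S,T]=4\kappa(\varphi'^2-\partial_{y_1}^2)$,
\[
\|e^\varphi\Delta v\|^2=\|Sw\|^2+\|Tw\|^2+\langle[S,T]w,w\rangle\geq\|Sw\|^2+4\kappa\|\varphi'w\|^2.
\]
Also $\kappa\|dw\|^2=\kappa\|\varphi'w\|^2-\kappa\langle Sw,w\rangle\leq2\kappa\|\varphi'w\|^2+\|Sw\|^2$. Together these give
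\[
\kappa\big(\|dw\|^2+\|\varphi'w\|^2\big)\leq\|e^\varphi\Delta v\|^2.
\]
Hence $\|e^\varphi Vv\|\leq C_0(\|dw\|+2\|\varphi'w\|)\leq\frac12\|e^\varphi\Delta v\|$, and so $\|e^\varphi\Delta v\|\leq2\|e^\varphi Lv\|$. As $e^{\kappa y_1^2/2}$ is bounded above and below on $\Omega$, we obtain
\begin{equation}\label{eq:L2}
\tau\|v\|_\zeta+\|\Delta v\|_\zeta\leq C\|Lv\|_\zeta.
\end{equation}
Fixing one value of $\tau$ and using the elliptic estimate for $\Delta$ proves the $H^2$ bound.
\medskip

\emph{Step 2: restriction to a fibre.} Expand $e^{\tau y_1}v$ in an orthonormal basis of $\Hs$ of eigenfunctions of $-\Delta_N$, with eigenvalues $\lambda_l$ and coefficients $f_l\in C_c^\infty(\R^2)$. On the Fourier transform $\widehat f_l(\eta)$, the operator $-e^{\tau y_1}\Delta e^{-\tau y_1}$ acts as multiplication by
\[
\mu_l(\eta)=|\eta|^2+\lambda_l-\tau^2+2i\tau\eta_1.
\]
For $b\in\R$ and $s>0$ we have
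\[
\int_\R\frac{dt}{(t^2+b)^2+s^2}=\frac1s\im\int_\R\frac{dt}{t^2+b-is}=\frac\pi s\im\,(b-is)^{-1/2}\leq\pi s^{-3/2}.
\]
Taking $t=\eta_2$ and $s^2=\tau^2(1+4\eta_1^2)$ gives, uniformly in $l$,
\[
\int_{\R^2}\frac{d\eta}{|\mu_l|^2+\tau^2}\leq\pi\tau^{-3/2}\int_\R(1+4\eta_1^2)^{-3/4}\,d\eta_1=C\tau^{-3/2}.
\]
By Fourier inversion and the Cauchy--Schwarz inequality,
\[
|f_l(y)|^2\leq C\tau^{-3/2}\int_{\R^2}(|\mu_l|^2+\tau^2)|\widehat f_l|^2\,d\eta.
\]
Summing over $l$ yields $e^{2\tau y_1}|v(y)|_\Hs^2\leq C\tau^{-3/2}(\|\Delta v\|_\zeta^2+\tau^2\|v\|_\zeta^2)$. Now apply \eqref{eq:L2}.
\end{proof}

\subsection{Functionals supported on a fibre}
The fibres $\{p\}\times N$ have codimension two, so an element of $H^{-2}$ supported on a fibre involves no derivatives in $y$. We need this in the following form.

\begin{lemma}\label{lem:fibre}
Let $p\in B$. Let $\ell$ be a linear map from $C_c^\infty(\Omega)$, or from $C^\infty(\overline\Omega)$, to a Hilbert space, bounded for the $H^2(\Omega)$ norm. Suppose that $\ell(w)=0$ whenever $w$ is supported in a half-space $\{\omega\cdot(y-p)\geq\delta\}$ with $|\omega|=1$ and $\delta>0$. Then $\ell(y_1w)=p_1\ell(w)$ for all $w$.
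\end{lemma}

\begin{proof}
By a partition of unity, $\ell$ annihilates every function that vanishes near $\{p\}\times N$. Take $\chi\in C_c^\infty(\R^2)$ equal to $1$ near $0$, and put $w_\varepsilon=\chi((y-p)/\varepsilon)(y_1-p_1)w$. Then $\ell((y_1-p_1)w)=\ell(w_\varepsilon)$. The derivatives of $w_\varepsilon$ up to order two are $O(\varepsilon^{-1})$, and its support has volume $O(\varepsilon^2)$. So as $\varepsilon\to0$ the family $w_\varepsilon$ is bounded in $H^2$ and tends to $0$ in $L^2$. It therefore tends to $0$ weakly in $H^2$, and $\ell(w_\varepsilon)\to0$ weakly.
\end{proof}

\section{Transfer of solutions and the mixed Green kernel}\label{sec:kernel}

\subsection{Two consequences of the Carleman estimate}
Let $\Sol:=\{u\in L^2(\Omega):L_2u=0\}$. This is a closed subspace of $L^2(\Omega)$, and its elements are smooth in $\Omega$. The next lemma is the only place where (H) is used.

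\begin{lemma}\label{lem:transfer}
There is a bounded linear map $R:\Sol\to H_0^2(\Omega)$ such that $Ru=0$ outside $M$, $L_1(u+Ru)=0$ in $\Omega$, and
\begin{equation}\label{eq:R}
|Ru(y)|_\Hs\leq C\jz^{1/4}e^{\zeta\cdot y}\|u\|_{-\zeta},\qquad \zeta\in\R^2,\ y\in B.
\end{equation}
\end{lemma}

\begin{proof}
Apply (H) to $u|_M$, and let $Ru$ be $\tilde u-u$ extended by zero. By \eqref{eq:normal}, both $\tilde u-u$ and its normal derivative vanish on $\partial M$. Hence $Ru\in H_0^2(\Omega)$ and
\[
L_1Ru=-L_1u=(L_2-L_1)u.
\]
By Lemma \ref{lem:carleman} this equation determines $Ru$, so $R$ is linear. Choose a real $\chi\in C_c^\infty(B)$ with $\chi(y)=1$ on $M$, and put $\theta=\chi e^{-\zeta\cdot y}$. Pairing $L_2u=0$ with $\theta^2u$ and integrating by parts gives Caccioppoli's inequality $\|\theta\,du\|_{L^2}\leq C\jz\|u\|_{-\zeta}$. Since $L_2-L_1$ has order one and vanishes outside $M$,
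\[
\|L_1Ru\|_{-\zeta}\leq C\jz\|u\|_{-\zeta}.
\]
Lemma \ref{lem:carleman} now gives both \eqref{eq:R} and the boundedness of $R$.
\end{proof}

\begin{lemma}\label{lem:green}
For each $\zeta\in\R^2$ there are bounded operators $E_\zeta(z):\Hs\to L^2(\Omega)$, norm continuous in $z\in B$, such that $L_2E_\zeta(z)\psi=\delta_z\otimes\psi$ for $\psi\in\Hs$, and
\begin{equation}\label{eq:E}
\|E_\zeta(z)\psi\|_{-\zeta}\leq C\jz^{-3/4}e^{-\zeta\cdot z}|\psi|_\Hs.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:carleman}, the map $L_2^*:H_0^2(\Omega)\to L^2(\Omega)$ is injective and has closed range. Let $J_\zeta:L^2(\Omega)\to H_0^2(\Omega)$ be the projection onto this range, orthogonal for $\|\cdot\|_\zeta$, followed by the inverse of $L_2^*$. Then $J_\zeta L_2^*=\id$ and $\|L_2^*J_\zeta h\|_\zeta\leq\|h\|_\zeta$. By \eqref{eq:carleman},
\[
|(J_\zeta h)(z)|_\Hs\leq C\jz^{-3/4}e^{-\zeta\cdot z}\|h\|_\zeta.
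\]
Define $E_\zeta(z)$ as the adjoint of $h\mapsto(J_\zeta h)(z)$ for the unweighted $L^2$ pairing.
\end{proof}

For $f\in L^2(\Omega)$ put $E_\zeta f:=\int_BE_\zeta(z)f(z)\,dz$. Then $E_\zeta$ is bounded on $L^2(\Omega)$, and $L_2E_\zeta f=f$.

\subsection{The kernel}
The operator $E_0(z)-E_\zeta(z)$ takes values in $\Sol$. We can therefore define bounded operators on $\Hs$, norm continuous in $(y,z)\in B\times B$, by
\[
K_\zeta(y,z)\psi:=\big[R\big(E_0(z)\psi-E_\zeta(z)\psi\big)\big](y).
\]

\begin{proposition}\label{prop:kernel}
There are operators $K(y,z)$ on $\Hs$, defined and norm continuous for $y\neq z$, with
\begin{equation}\label{eq:K}
\|K(y,z)\|\leq C|y-z|^{-1/2}.
\end{equation}
For every unit vector $\omega\in\R^2$ and every $\delta>0$, as the integer $m\to\infty$,
\begin{equation}\label{eq:limit}
K_{m\omega}(y,z)\to K(y,z)\quad\text{in norm, uniformly on }\{\omega\cdot(z-y)\geq\delta\}.
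\end{equation}
\end{proposition}

\begin{proof}
Let $|\zeta-\zeta'|\leq1$. Apply \eqref{eq:R} to $u=E_{\zeta'}(z)\psi-E_\zeta(z)\psi$, and bound $\|u\|_{-\zeta}$ by \eqref{eq:E} and \eqref{eq:compare}. This gives
\begin{equation}\label{eq:step}
\|K_\zeta(y,z)-K_{\zeta'}(y,z)\|\leq C\jz^{-1/2}e^{-\zeta\cdot(z-y)}.
\end{equation}
Put $t=|z-y|$ and $\omega_0=(z-y)/t$, and define $K(y,z):=\lim_{m\to\infty}K_{m\omega_0}(y,z)$. Since $K_0=0$, telescoping \eqref{eq:step} shows that the limit exists and that
\[
\|K(y,z)\|\leq C\sum_{m\geq0}(1+m)^{-1/2}e^{-mt}\leq Ct^{-1/2}.
\]

Now suppose $\omega\cdot(z-y)\geq\delta$, so that $t\geq\delta$. The shorter arc of the circle $|\zeta|=m$ from $m\omega$ to $m\omega_0$ has length at most $2m$, and $\zeta\cdot(z-y)\geq m\delta$ along it. Telescope \eqref{eq:step} along this arc, and then along the ray from $m\omega_0$ to infinity:
\[
\|K_{m\omega}(y,z)-K(y,z)\|\leq Cme^{-m\delta}+C\sum_{l\geq m}e^{-l\delta}.
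\]
This proves \eqref{eq:limit}, and continuity follows from it.
\end{proof}

By \eqref{eq:K}, $\|K(y,z)\|$ is square integrable in either variable, uniformly in the other. In particular
\[
Kf(y):=\int_BK(y,z)f(z)\,dz\qquad\text{satisfies}\qquad|Kf(y)|_\Hs\leq C\|f\|_{L^2}.
\]
Also $Kf=0$ outside $M$, because this holds for every function in the range of $R$. The operator $E_0+K$ plays the role of the mixed Green kernel.

\subsection{The intertwining operators}
For $w\in C^\infty(\overline\Omega)$ we have $w-E_0L_2w\in\Sol$. Define
\[
Ww:=w+KL_2w+R(w-E_0L_2w)\in L^2(\Omega),\qquad\widetilde Ww:=L_1(E_0+K)w\in\mathcal D'(\Omega).
\]
Then
\begin{equation}\label{eq:W}
Ww=w\ \text{ outside }M,\qquad|Ww(y)|_\Hs\leq C\|w\|_{H^2}.
\end{equation}
We can also write $Ww=(E_0+K)L_2w+(\id+R)(w-E_0L_2w)$. By Lemma \ref{lem:transfer}, $L_1$ annihilates the last term, so
\begin{equation}\label{eq:intertwine}
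L_1W=\widetilde WL_2\quad\text{on }C^\infty(\overline\Omega).
\end{equation}

\begin{proposition}\label{prop:local}
Both $W$ and $\widetilde W$ commute with multiplication by $y_1$.
\end{proposition}

\begin{proof}
Throughout, $\omega$ is a unit vector, $\delta>0$, and $\zeta=m\omega$ with $m\to\infty$.
\medskip

\emph{Step 1: the operator $W$.} Fix $p\in B$, and let $w$ be supported in $\{\omega\cdot(y-p)\geq\delta\}$. Then $w(p)=0$, and \eqref{eq:limit} gives
\[
KL_2w(p)=\lim_{m\to\infty}R(E_0L_2w-E_\zeta L_2w)(p).
\]
Therefore $Ww(p)=\lim_{m\to\infty}R(w-E_\zeta L_2w)(p)$. On the support of $w$ we have $e^{-\zeta\cdot y}\leq e^{-\zeta\cdot p-m\delta}$. So \eqref{eq:E} gives
\[
\|w-E_\zeta L_2w\|_{-\zeta}\leq C_w\,e^{-\zeta\cdot p-m\delta},
\]
and \eqref{eq:R} gives $|R(w-E_\zeta L_2w)(p)|_\Hs\leq C_w(1+m)^{1/4}e^{-m\delta}$. Thus $Ww(p)=0$. In view of \eqref{eq:W}, Lemma \ref{lem:fibre} applies to $\ell(w)=Ww(p)$. It shows that $W(y_1w)(p)=p_1Ww(p)$ for every $w\in C^\infty(\overline\Omega)$.
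\medskip

\emph{Step 2: the operator $\widetilde W$.} Fix $z\in B$ and $\psi\in\Hs$. By \eqref{eq:K}, the function $k:=E_0(z)\psi+K(\cdot,z)\psi$ lies in $L^2(\Omega)$. The functions
\[
k_\zeta:=(\id+R)\big(E_0(z)\psi-E_\zeta(z)\psi\big)=E_0(z)\psi+K_\zeta(\cdot,z)\psi-E_\zeta(z)\psi
\]
satisfy $L_1k_\zeta=0$. On the part of $\Omega$ where $\omega\cdot(z-y)\geq\delta$, the $L^2$ norm of $E_\zeta(z)\psi$ is $O(e^{-m\delta})$ by \eqref{eq:E}. Hence $k_\zeta\to k$ in $L^2$ there, by \eqref{eq:limit}. It follows that $\ell(h):=\langle L_1^*h,k\rangle$ vanishes for all $h\in C_c^\infty(\Omega)$ supported in that half-space. As $\ell$ is bounded for the $H^2$ norm, Lemma \ref{lem:fibre} gives
\[
\langle k,L_1^*(y_1h)\rangle=z_1\langle k,L_1^*h\rangle,\qquad h\in C_c^\infty(\Omega).
\]
Take $\psi=w(z)$ and integrate over $z\in B$. The result is $\langle\widetilde Ww,y_1h\rangle=\langle\widetilde W(y_1w),h\rangle$.
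\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to find $G$ satisfying \eqref{eq:goal}. The operator identities below hold on $C^\infty(\overline\Omega)$, with values in distributions on $\Omega$.
\medskip

\emph{Step 1: two commutators.} Let $D_j=\partial_{y_1}+A_j(\partial_{y_1})$. Then $[L_j,y_1]=-2D_j$ by \eqref{eq:comm}, and $[D_j,y_1]=\id$. By Proposition \ref{prop:local}, the commutator of \eqref{eq:intertwine} with $y_1$ is $D_1W=\widetilde WD_2$. A second commutator gives $W=\widetilde W$. Thus
\begin{equation}\label{eq:two}
D_1W=WD_2,\qquad L_1W=WL_2.
\end{equation}

\emph{Step 2: $W$ is a multiplication operator.} On each line in the $y_1$-direction, solve the matrix equation $D_jU_j=0$ with $U_j=\id$ at $y_1=-\rho$. Then $U_2$ is smooth and invertible, and $U_1$ is measurable and bounded on $\Omega$. Moreover $U_1=U_2$ on each line until it first meets $M$. Put $G:=U_1U_2^{-1}$.

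Let $w=U_2\phi$, where $\phi=\phi(y_2,x)$ is smooth and independent of $y_1$. Since $D_2w=0$, we have $D_1Ww=0$ by \eqref{eq:two}. So on almost every chord of $\Omega$ in the $y_1$-direction, the $L^2$ function $Ww$ is absolutely continuous and solves the same linear ODE as $U_1\phi$. The chord begins outside $M$, and on its initial segment $Ww=w=U_1\phi$ by \eqref{eq:W}. Hence $Ww=U_1\phi=Gw$ on the whole chord.

Since $W$ commutes with $y_1$, the identity $Ww=Gw$ also holds for $w=y_1^lU_2\phi$ and all $l\geq0$. By the Weierstrass theorem these functions span a dense subspace of $H^2(\Omega)$. By \eqref{eq:W}, it follows that $Ww=Gw$ for all $w\in C^\infty(\overline\Omega)$, and that $G=\id$ almost everywhere outside $M$.
\medskip

\emph{Step 3: $G$ is the gauge.} We now have $L_1G=GL_2$. Take the commutator with an arbitrary smooth real function $\beta$. By \eqref{eq:comm},
\[
d_{A_1}(Gw)(\nabla\beta)=G\,d_{A_2}w(\nabla\beta).
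\]
Letting $w$ be constant and $\beta$ run through local coordinates, we find
\[
dG=GA_2-A_1G\quad\text{in }\mathcal D'(\Omega).
\]
The right side is bounded, so $G$ has a locally Lipschitz representative on $\Omega$. It equals $\id$ outside $M$, and hence on all of $\partial M$. Since $A_1$ and $A_2$ are smooth on $M$, the same equation shows inductively that $G\in C^l(M)$ for every $l$.

Finally, on $M$ this equation says that $(\partial_a+A_{1,a})\circ G=G\circ(\partial_a+A_{2,a})$. By \eqref{eq:L},
\[
0=L_1G-GL_2=Q_1G-GQ_2.
\]
This proves \eqref{eq:goal}, and with it the theorem.
\end{proof}

\begin{thebibliography}{CFKU26}

\bibitem[AGTU13]{AGTU13}
P.~Albin, C.~Guillarmou, L.~Tzou, G.~Uhlmann, \emph{Inverse boundary problems for systems in two dimensions}, Ann. Henri Poincar\'e 14 (2013), 1551--1571.

\bibitem[Buk08]{Buk08}
A.~L.~Bukhgeim, \emph{Recovering a potential from Cauchy data in the two-dimensional case}, J. Inverse Ill-Posed Probl. 16 (2008), 19--33.

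\bibitem[CFKU26]{CFKU26}
C.~I.~C\^arstea, A.~Feizmohammadi, K.~Krupchyk, G.~Uhlmann, \emph{The anisotropic Calder\'on problem and its linearizations from local boundary measurements}, arXiv:2612.32591.

\bibitem[Cek17]{Cek17}
M.~Ceki\'c, \emph{The Calder\'on problem for connections}, Comm. Partial Differential Equations 42 (2017), 1781--1836.

\bibitem[Cek23]{Cek23}
M.~Ceki\'c, \emph{Calder\'on problem for systems via complex parallel transport}, arXiv:2309.09348.

\bibitem[DKSU09]{DKSU09}
D.~Dos Santos Ferreira, C.~E.~Kenig, M.~Salo, G.~Uhlmann, \emph{Limiting Carleman weights and anisotropic inverse problems}, Invent. Math. 178 (2009), 119--171.

\bibitem[Esk01]{Esk01}
G.~Eskin, \emph{Global uniqueness in the inverse scattering problem for the Schr\"odinger operator with external Yang--Mills potentials}, Comm. Math. Phys. 222 (2001), 503--531.

\bibitem[Fei26]{Fei26}
A.~Feizmohammadi, \emph{The planar Calder\'on problem for $L^p$ potentials}, arXiv:2609.28047.

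\bibitem[FK26]{FK26}
A.~Feizmohammadi, K.~Krupchyk, \emph{Complex geometric optics and the local Calder\'on problem}, arXiv:2612.48908.

\bibitem[KSaU11]{KSaU11}
C.~E.~Kenig, M.~Salo, G.~Uhlmann, \emph{Reconstructions from boundary measurements on admissible manifolds}, Inverse Probl. Imaging 5 (2011), 859--877.

\bibitem[KSjU07]{KSjU07}
C.~E.~Kenig, J.~Sj\"ostrand, G.~Uhlmann, \emph{The Calder\'on problem with partial data}, Ann. of Math. 165 (2007), 567--591.

\bibitem[KU14]{KU14}
K.~Krupchyk, G.~Uhlmann, \emph{Uniqueness in an inverse boundary problem for a magnetic Schr\"odinger operator with a bounded magnetic potential}, Comm. Math. Phys. 327 (2014), 993--1009.

\bibitem[Nac96]{Nac96}
A.~I.~Nachman, \emph{Global uniqueness for a two-dimensional inverse boundary value problem}, Ann. of Math. 143 (1996), 71--96.

\bibitem[NU02]{NU02}
G.~Nakamura, G.~Uhlmann, \emph{Complex geometrical optics solutions and pseudoanalytic matrices}, in: Ill-posed and inverse problems, VSP, 2002, 305--338.

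\bibitem[OAI26a]{OAI26a}
OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, 24 September 2026, \url{https://github.com/openai/math}.

\bibitem[OAI26b]{OAI26b}
OpenAI, \emph{Determination of a metric and a unitary connection from one boundary patch}, preprint, 5 October 2026, \url{https://github.com/openai/math}.

\bibitem[SU87]{SU87}
J.~Sylvester, G.~Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. 125 (1987), 153--169.

\end{thebibliography}

\end{document}
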